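\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\oD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short proof of flatness for noncommutative rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains used elliptic difference operators to deform the category of line
bundles on a rational surface with a smooth anticanonical curve.  We give a
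short, self-contained proof of his theorem that this deformation is flat and
is faithfully represented by difference operators for all values of the
parameters, in every characteristic.  We also recover its Weyl group symmetry
and its commutative limit.  The only case we compute is that of three general
points in the plane, where a basis is found by applying operators to the
function $1$.  All other configurations, including those with coincident or
collinear points, are reached from this one by blowing up auxiliary points.
\end{abstract}

\tableofcontents

\section{Introduction}

The plane quartics singular at three given points form a vector space of
dimension $6$, unless the points are collinear, when the dimension is $7$.
Linear systems with assigned multiplicities thus do not vary flatly with the
points.  If the points are confined to a smooth cubic, however, the generic
linear system has a limit at every configuration, and the limit does not
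depend on the direction of approach \cite{Hitchin}.  The theorem on which
Rains founds his theory of noncommutative rational surfaces \cite{R} says that
this remains true when polynomials are replaced by difference operators on the
cubic.

To state it, let $C$ be a smooth genus $1$ curve, with classes
$q\in\Pic^0(C)$, $\eta\in\Pic^2(C)$ and points $x_0,\dots,x_m$.  Embed $C$ in
$\P^2$ by $\eta+x_0$ and blow up the points in order, obtaining a surface $X$.
For generic parameters, Rains attaches to each pair $D,D'\in\Pic(X)$ a
finite-dimensional space of difference operators with step $q$ and
coefficients in the function field of $C$.  These are the morphisms of a
category with object set $\Pic(X)$.  He extends each space to a sheaf
$\cS(D,D')$ on the moduli stack of all parameters, by taking the families of
operators that belong to it generically.  His theorem \cite[\S7]{R} is that
this sheaf is always \emph{coflat}: the quotient of the sheaf of all difference
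operators by $\cS(D,D')$ is flat.  Hence the categories form a flat family, and
every fiber is faithfully represented by difference operators.  There is no
restriction on $D$ and $D'$, on the characteristic, on the order of $q$, or on
the position of the points.

We reprove this as Theorem \ref{thm:flat}.  We also prove the two statements
that make the family a deformation of $X$: the fibers are invariant under the
Weyl group $W(E_{m+1})$ that changes the blowdown (Corollary \ref{cor:weyl}),
and at $q=0$ one obtains the direct images of the line bundles on $X$ (Theorem
\ref{thm:comm}).  The later parts of \cite{R}, on categories of sheaves, their
comparison with the blowups of \cite{VdB}, and moduli spaces, are built on
these results, and we do not revisit them.

The original proof occupies Sections 2--7 of \cite{R}.  It defines the even and
odd Hirzebruch surfaces separately by generators, and proves each flat using
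the addition law for theta functions.  To blow up one point, it determines the
saturation of the even category at all special parameters, deduces the
splitting types of certain vector bundles, and proves two cancellation lemmas.
The Weyl group then acts by a Fourier transform and by gauge transformations
built from elliptic Gamma functions, and a reduction to the fundamental chamber
finishes the argument.  Rains has since developed the subject in greater
generality, through double affine Hecke algebras and a Fourier transform on
formal operators \cite{DAHA}, and through derived categories and Van den
Bergh's constructions \cite{Birational,Book}.

We keep the final reduction to the fundamental chamber, which comes from the
commutative theory \cite{Harbourne,Hitchin}, and replace what precedes it.
Three observations make this possible.  First, on the blowup of $\P^2$ in three
general points, one first-order operator kills the function $1$ and another
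sends it to a nonzero constant.  This gives a basis, hence a presentation that
is visibly symmetric under $W(E_3)$.  Second, any isomorphism that preserves
leading coefficients also preserves multiplicities at all further points.
Third, once auxiliary general points have been blown up, any simple reflection
is conjugate, by transformations centered at general triples, to a mere
relabelling of two points.  Special configurations therefore never have to be
examined.  We use no theta or Gamma functions, no gauge transformations and no
even Hirzebruch surfaces, and we assume no result of \cite{R}.

Several ingredients have precedents.  That generic operators can be
characterized by their action on regular functions is due to Rains and
Ruijsenaars \cite{RR} in the case of the Sklyanin algebra, where one also finds
the induction on leading coefficients; compare \cite{GKV,DAHA}.  Reading off
quadratic relations from a curve goes back to \cite{ATV,BP}.  The presentation
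for three points appears in \cite[Appendix B]{R}, where it is deduced from the
flatness theorem and the Weyl group action; here the logic runs the other way.
Auxiliary points are used in \cite[\S9]{R} to move roots once that action is
known, and classically to factor quadratic transformations with infinitely near
base points.  For other constructions of noncommutative Cremona transformations,
see \cite{PVdB,RSS}.

Section 2 defines the generic spaces of operators, and Section 3 studies their
extensions and leading coefficients.  Section 4 treats three general points,
and checks that our spaces are those of \cite{R}.  The Weyl group action and
flatness are proved in Section 5, and the commutative limit is computed in
Section 6.

\bigskip

{\bf Notation}

The lattice $\Lambda_m=\Pic(X)$ has orthogonal basis $h,e_0,\dots,e_m$ with
$h^2=1$ and $e_i^2=-1$.  We put $f=h-e_0$ and $C_m=3h-e_0-\dots-e_m$.  (In
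\cite{R}, $e_0$ is called $s$ and our $\cS$ is called $\cS'$.)  Whenever a class
$D$ is under discussion, we write
\[
D=nh-r_0e_0-\dots-r_me_m,\qquad d=D\cdot f=n-r_0,\qquad
\chi(D)=1+\tfrac12D\cdot(D+C_m),
\]
and call $d$ the \emph{order} of $D$.  The group $W(E_{m+1})$ is generated by
the reflections $\sigma_\alpha:D\mapsto D+(D\cdot\alpha)\alpha$ in the simple
roots $e_i-e_{i+1}$ and, if $m\ge2$, $f-e_1-e_2$.

We write $\Pic(C)$ additively and identify $C$ with $\Pic^1(C)$; the divisor of
a point $x$ is $[x]$.  The parameters other than $C$ and $q$ are recorded by the
homomorphism $\rho:\Lambda_m\to\Pic(C)$ with $\rho(f)=\eta$ and $\rho(e_i)=x_i$.
For $l\in\Z$, let $\iota_l$ be the involution $z\mapsto\eta+(1-l)q-z$.  Its
divisor of fixed points $R_l$ has degree $4$ and class $2(\eta+(1-l)q)$.

A difference operator is a finite sum $\oD=\sum_{k\ge0}c_kT^k$ with rational
functions $c_k$, multiplied by the rule $Tg(z)=g(z+q)T$.  Over a field these
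form a domain, which acts on functions by $(\oD g)(z)=\sum_kc_k(z)g(z+kq)$.  The
\emph{leading coefficient} $[T^0]\oD=c_0$ is multiplicative.  Finally,
$r_+=\max(r,0)$; $\delta_{j\ge k}$ is $1$ if $j\ge k$ and $0$ otherwise; and
$\sum_{0\le j<r}$ means $-\sum_{r\le j<0}$ when $r<0$.

\section{Generic difference operators}

In this section the parameters are defined over a field $F$ of characteristic
$0$ and are \emph{generic}: $\rho(D)+jq=0$ only if $D=0$ and $j=0$.  The orbits
$x_i+\Z q$ and $\eta-x_i+\Z q$ are then disjoint from each other and from every
$R_l$.  Let $U$ be the set of geometric points of $C$ outside the orbits of
$x_0$ and $\eta-x_0$.  It is stable under translation by $q$ and under each
$\iota_l$.

\begin{defn}\label{def:V}
The space $V(0,D)=V_\rho(0,D)$ consists of the operators
$\oD=\sum_{0\le k\le d}c_kT^k$ over $F(C)$ such that
\begin{itemize}
\item[(a)] $c_{d-k}=c_k\circ\iota_d$;
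\item[(b)] $\oD g$ is regular on $U$ whenever $g$ is $\iota_0$-invariant and
regular on $U$;
\item[(c)] for all $j\in\Z$, $c_k$ has order at least
$\delta_{j\ge r_0}-\delta_{j\ge k}$ at $x_0+q-jq$;
\item[(d)] for $1\le i\le m$, $c_k$ vanishes at $x_i-jq$ whenever $k\le j<r_i$.
\end{itemize}
The space $V(D,D')$ of morphisms of \emph{degree} $D'-D$ is $V_{\rho'}(0,D'-D)$,
formed with the twisted parameters $\rho'(E)=\rho(E)-(D\cdot E)q$.
\end{defn}

Thus $V(0,D)=0$ if $d<0$, and a point $x_i$ with $i\ge1$ plays no role if
$r_i\le0$.  All our hypotheses will be invariant under twisting, so it will
suffice to consider morphisms from $0$.  Define a divisor
\begin{align*}
\fD(D)={}&\sum_{0\le j<d}R_{j+1}+\sum_{0\le j<r_0}[x_0+q-jq]
+\sum_{0\le j<r_0-d}[\eta-x_0+jq]\\
&-\sum_{1\le i\le m}\ \sum_{0\le j<r_i}[x_i-jq].
\end{align*}
It has degree $D\cdot C_m$, and summing the progressions gives its class:
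\begin{equation}\label{eq:class}
\fD(D)\sim\rho(D)-\tfrac12\,D\cdot(D-C_m)\,q.
\end{equation}
For the parameters twisted by $D$, the divisor attached to $D'-D$ is
$\fD(D')-\fD(D)$.

\begin{lem}\label{lem:poles}
If $\oD\in V(0,D)$, the poles of $c_k$ on $U$ are bounded by
$\sum_{0\le l\le d,\,l\ne k}R_{k+l}$.  Moreover, $c_0$ is a section of
$\sO(\fD(D))$.
\end{lem}

\begin{proof}
Let $\xi$ be a function with polar divisor $[x_0]+[\iota_0x_0]$.  It is
$\iota_0$-invariant, and each $\xi_l(z)=\xi(z+lq)$ is regular on $U$.  Applying
(b) to the powers of $\xi$ shows that $\sum_lc_l\,p(\xi_l)$ is regular on $U$ for
any polynomial $p$ whose coefficients are regular on $U$.  In particular,
$c_k\prod_{l\ne k}(\xi_k-\xi_l)$ is regular there.  The nonzero function
$\xi_k-\xi_l$ has degree at most $4$ and vanishes at the four points of
$R_{k+l}$, so this is its divisor of zeros.  This proves the first claim.  The
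four terms of $\fD(D)$ now come, in turn, from that claim, from (c) for $c_0$,
from (c) for $c_d=c_0\circ\iota_d$, and from (d).
\end{proof}

In particular, the coefficients are regular on $x_i+\Z q$ for $i\ge1$.

\begin{lem}\label{lem:T}
The spaces $V(D,D')$ form a category.  We have $T\in V(D-C_m,D)$, and the
kernel of $[T^0]$ on $V(0,D)$ is $T\,V(0,D-C_m)$.
\end{lem}

\begin{proof}
Let $\oD\in V(0,D)$ and $\oD'\in V(D,D+D')$.  The product $\oD'\oD$ is the sum
of the terms $c'_k(z)c_l(z+kq)T^{k+l}$.  Condition (a) for it follows from
$\iota_{d+d'}(z)+kq=\iota_d(z+(d'-k)q)$.  By (a), $\oD$ takes $\iota_0$-invariant
functions to $\iota_d$-invariant ones, which gives (b).  The two bounds in (c)
add up as required:
\[
(\delta_{j-r_0\ge r'_0}-\delta_{j-r_0\ge k})
+(\delta_{j-k\ge r_0}-\delta_{j-k\ge l})
=\delta_{j\ge r_0+r'_0}-\delta_{j\ge k+l}.
\]
For (d), let $k+l\le j<r_i+r'_i$.  At $z=x_i-jq$, the factor $c_l(z+kq)$
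vanishes if $j-k<r_i$, and the factor $c'_k(z)$ vanishes otherwise.

That $T$ satisfies (a)--(d) in degree $C_m$ is immediate.  If $c_0=0$, then
$c_d=0$ by (a), so $T^{-1}\oD=\sum_{0\le k\le d-2}c_{k+1}(z-q)T^k$.  Subtracting
$C_m$ lowers $d$ by $2$ and every $r_i$ by $1$, so each of the four conditions on
$\oD$ is the same as the corresponding condition on $T^{-1}\oD$.
\end{proof}

\section{Canonical extensions and leading coefficients}

From now on, $A$ is a noetherian local domain with fraction field $F$ and
residue field $\kappa$.  The parameters are defined over $A$ and generic over
$F$; nothing is assumed over $\kappa$.  This covers the local rings of any
smooth atlas of the moduli stack of parameters over $\Z$.  Let $K_A$ be the
local ring of $C_A$ at the generic point of the special fiber.  It is flat over
$A$, with $K_A\otimes_A\kappa=\kappa(C)$, and $K_A[T]$ is the stalk of the sheaf
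of all difference operators.  The canonical extension has stalk
\[
\cS(D,D')=V(D,D')\cap K_A[T].
\]
These modules form a category $\cS=\cS_\rho$, for which Lemma \ref{lem:T} still
holds.

We call a finite-dimensional subspace $V\subset F(C)[T]$ \emph{coflat} if it has
a basis in $K_A[T]$ that remains linearly independent in $\kappa(C)[T]$.  By the
local criterion for flatness, a map from a finite $A$-module to a flat one that
is injective over $\kappa$ has flat cokernel \cite[Tag 00ME]{Stacks}.  Such a
basis therefore spans $V\cap K_A[T]$, and the quotient of $K_A[T]$ by this
module is flat.  So we obtain coflatness in the sense of the introduction.

If $V\subset V'$ and $V'$ is coflat, then $V$ is coflat if and only if
$V\cap K_A[T]$ is a direct summand of $V'\cap K_A[T]$.  The sections of a relative
divisor of positive degree on $C$ form a coflat space, by cohomology and base
change.  By Lemma \ref{lem:poles}, (a) and (c), each $V(D,D')$ lies in a finite
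direct sum $V'$ of such spaces.  Since $\cS(D,D')$ is the kernel of
$V'\cap K_A[T]\to V'/V(D,D')$, its formation commutes with flat local extensions
of $A$, and coflatness can be checked after such an extension.

We will use the extension of $A$ to the local ring of a power of $C_A$ at the
generic point of its special fiber.  We call this \emph{adjoining general
points}.  It supplies new points $x_{m+1},x_{m+2},\dots$, and over the new residue
field we have $\rho(\beta)\notin\Z q$ for every class $\beta\notin\Lambda_m$.

\begin{lem}\label{lem:low}
In the following statements, $i$ ranges over $1,\dots,m$.
\begin{itemize}
\item[(1)] If $d=0$, then $\cS(0,D)$ is the module of sections of a line bundle
of degree $r_0-\sum_i(r_i)_+$ on $C_A/\iota_0\cong\P^1_A$, and $V(0,D)$ is coflat.
\item[(2)] If $d=1$ and every $r_i\in\{0,1\}$, then
$[T^0]:\cS(0,D)\to\Gamma(C_A,\sO(\fD(D)))$ is bijective.
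\item[(3)] If $r_i<0$, then $\cS(0,D)=\cS(0,D-e_i)$.  If $r_i>d$, then
$\cS(0,D)=g\,\cS(0,D-f+e_i)$, where $g$ generates $\cS(D-f+e_i,D)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) restates the definition.  In (2), the inverse is
$b\mapsto\oD=b+(b\circ\iota_1)T$, and only (b) needs checking.  For $g$ as in (b)
we have $\oD g=bg+(bg)\circ\iota_1$.  This function is $\iota_1$-invariant, and on
$U$ it has at most simple poles, all at fixed points of $\iota_1$, so it has none.

The first half of (3) is clear.  If $r_i>d$, then every $c_k$ vanishes at
$x_i-(r_i-1)q$, and by (a) also at its image under $\iota_d$.  These are the two
zeros of $g$, which is a unit of $K_A$, so we may divide by $g$.
\end{proof}

By (3) we can arrange that $0\le r_i\le d$ for $1\le i\le m$ without changing
$d\ge0$.  We then call $D$ \emph{reduced}.

Replacing $D$ by $D+f$ allows the coefficients one more pole along a fiber of
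$\pi:C_A\to C_A/\iota_d\cong\P^1_A$, and changes nothing else.  Left
multiplication thus makes $\bigoplus_{a\in\Z}\cS(0,D+af)$ a graded module over
the homogeneous coordinate ring of this line.  Let $\cV(D)$ be the associated
sheaf.  Conditions (b)--(d) can be tested at one point of $C$ at a time, so the
module is saturated, and $\Gamma(\cV(D))=\cS(0,D)$.

\begin{prop}\label{prop:exact}
Let $D$ be reduced, with $d\ge1$.  For $a\gg0$, every section of
$\sO(\fD(D+af))$ is the leading coefficient of a linear combination of products
of operators as in Lemma \ref{lem:low}(2).  Hence there is an exact sequence
\begin{equation}\label{eq:exact}
0\to\cV(D-C_m)\xrightarrow{\ T\ }\cV(D)\xrightarrow{[T^0]}\pi_*\sO(\fD(D))\to0.
\end{equation}
\end{prop}

\begin{proof}
Write $D+af=D_1+\dots+D_d$, where $D_j=e_0+a_jf-\sum_{i\ge1,\ r_i\ge j}e_i$.  For
$a\gg0$ we may choose the $a_j$ so that all $D_j\cdot C_m\ge3$.  For line bundles
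$L,M$ of degree at least $3$ on a genus $1$ curve, the map
$\Gamma(L)\otimes\Gamma(M)\to\Gamma(L\otimes M)$ is surjective
\cite[Theorem 6]{Mumford}, and by Nakayama's lemma this also holds over $A$.  Now
apply Lemma \ref{lem:low}(2) to each $D_j$, and use Lemma \ref{lem:T} to identify
the kernel.
\end{proof}

\begin{cor}\label{cor:large}
Fix $D$ and let $a\gg0$.
\begin{itemize}
\item[(1)] If $d\ge0$ and $D$ is reduced, then $\dim V(0,D+af)=\chi(D+af)$.
\item[(2)] The space $V(0,D+af)$ is spanned by products of morphisms whose
degrees have $r_i\le1$ for $1\le i\le m$.
\end{itemize}
\end{cor}

\begin{proof}
In (2) we may also assume that $d\ge0$ and $D$ is reduced.  Both claims follow
from Lemma \ref{lem:low} if $d\le1$.  Otherwise we induct on $d$, using the
proposition and $\chi(D)-\chi(D-C_m)=D\cdot C_m$.  For (1), note that $D-C_m$ is
made reduced by subtracting classes $e_i$ or $f-e_i$ having intersection $-1$
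with it, and this does not change $\chi$.
\end{proof}

\section{Surfaces with $K_X^2=6$}

In this section $m=2$, and the parameters are \emph{nonresonant}: over $\kappa$,
\[
\rho(\alpha)\notin\Z q\quad\text{for}\quad
\alpha=e_0-e_1,\quad e_0-e_2,\quad e_1-e_2,\quad f-e_1-e_2.
\]
This condition is invariant under twisting and under $W(E_3)$.  That group
permutes the six classes $e_i$ and $\ell_i=h-e_0-e_1-e_2+e_i$, for $0\le i\le2$.
Here $e_0$ and $\ell_0$ have order $1$, while $e_1$, $e_2$, $\ell_1=f-e_2$ and
$\ell_2=f-e_1$ have order $0$.

If $\epsilon$ is one of the six classes, then $\cS(D,D+\epsilon)$ is free of rank
$1$ by Lemma \ref{lem:low}.  We call a generator an \emph{arrow} of type
$\epsilon$.  Its leading coefficient generates the sections of a line bundle of
degree $1$.  By \eqref{eq:class}, the zero of this section is $\rho(\epsilon)$
modulo $\Z q$.

\begin{lem}\label{lem:arrows}
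\begin{itemize}
\item[(1)] Let $i\ne j$.  A product of arrows of types $e_i,\ell_j$ and a product
of arrows of types $e_j,\ell_i$, each in either order and with the same source,
have linearly independent leading coefficients over $\kappa$.
\item[(2)] An arrow of type $e_0$ kills the function $1$, and an arrow of type
$\ell_0$ sends it to a unit of $A$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Modulo $\Z q$, the first section vanishes at $x_i$, and the second only at
$x_j$ and $\rho(\ell_i)$.  Both differ from $x_i$, since $\ell_i-e_i=f-e_1-e_2$.

(2) If $\oD\in V(0,D)$, then $\oD1$ is $\iota_d$-invariant and regular on $U$, and
has order at least $\delta_{j\ge r_0}-\delta_{j\ge0}$ at $x_0+q-jq$.  It is
therefore constant when $r_0=0$ and zero when $r_0<0$.  It remains to show that an
arrow of type $\ell_0$ does not kill $1$ over $\kappa$.  Suppose it does.  Follow
it by an arrow of type $e_2$, and follow an arrow of type $e_0$ by one of type
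$\ell_2$.  This gives two first-order operators of degree $h-e_1$ that kill $1$.
Their leading coefficients both satisfy $b\circ\iota_1=-b$, so their ratio is
$\iota_1$-invariant.  But by (1) and \eqref{eq:class}, the ratio is a function of
degree $2$ whose fibers have class $\eta+x_0-x_1+q$.  This class must then be
$\eta$, contradicting nonresonance.
\end{proof}

Let $N(D)$ be the number of ways to write $D$ as an unordered sum of the six
classes.

\begin{prop}\label{prop:basis}
The space $V(0,D)$ is coflat of dimension $N(D)$, and $\cS(0,D)$ is spanned by
products of arrows.  If $D$ is reduced, then
\begin{equation}\label{eq:split}
\cV(D)\cong\bigoplus_{0\le k\le d}\sO_{\P^1}\bigl(n-k-(r_1-k)_+-(r_2-k)_+\bigr).
\end{equation}
\end{prop}

\begin{proof}
There is nothing to prove if $d<0$.  Distinct classes among the six meet
nonnegatively, so if $D\cdot\epsilon<0$, then $\epsilon$ occurs in every
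decomposition of $D$.  The reductions of Lemma \ref{lem:low}(3) thus preserve
$N(D)$, and we may assume $D$ reduced.  If $d=0$, then $D=nf$ and
$\cS(0,D)=\Gamma(\sO_{\P^1}(n))$.  This has rank $(n+1)_+=N(D)$, and it is spanned
by products of arrows because this holds in degree $f=e_1+\ell_2=e_2+\ell_1$, by
Lemma \ref{lem:arrows}(1).  This settles all classes of order $0$.

In general, let $D_k=k\ell_0+(d-k)e_0$.  Let $Y_k\in\cS(0,D_k)$ be the product in
which $d-k$ arrows of type $e_0$ act first, followed by $k$ of type $\ell_0$.
Suppose that $\sum_{0\le k\le d}g_kY_k=0$ over $\kappa$, with $g_k\in\kappa(C)$.
Applying this to $1$ gives $g_d=0$.  The remaining terms have an arrow of type
$e_0$ as a common right factor.  Cancelling it and repeating shows that all $g_k$
vanish.  Hence the map
\[
\bigoplus_{0\le k\le d}\cS(D_k,D)\to\cS(0,D),\qquad(g_k)\mapsto\sum_kg_kY_k,
\]
takes a basis to operators that are independent in $\kappa(C)[T]$.

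By Lemma \ref{lem:low}(1), the source is the module of sections of the right side
of \eqref{eq:split}.  If we add a large multiple of $f$ to $D$, its rank is
\[
\sum_{0\le k\le d}(n-k+1)-\binom{r_1+1}2-\binom{r_2+1}2=\chi(D),
\]
so by Corollary \ref{cor:large}(1) the map is then bijective.  It thus induces an
isomorphism of sheaves, and is bijective for $D$ itself.  Since
$N(D)=\sum_kN(D-D_k)$, all claims follow from the case of order $0$.
\end{proof}

We can now identify our spaces with those of \cite{R}.  There, the category for
$m=0$ is generated by the operators of degrees $e_0$, $f$ and $h$ described in
Lemma \ref{lem:low} \cite[\S5]{R}.  For $m=1$ one adds those of degrees $e_1$,
$f-e_1$ and $h-e_1$ \cite[\S6]{R}.  For $m>1$, the generic space is the
intersection of the spaces attached to the individual points $x_1,\dots,x_m$
\cite[\S7]{R}.

\begin{cor}\label{cor:same}
For generic parameters and any $m$, these spaces are the $V(D,D')$.
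\end{cor}

\begin{proof}
For $m\le1$, adjoin general points to reach $m=2$, and apply the proposition with
$A=F$.  Forgetting the new points turns each arrow into a scalar or one of the
listed generators.  The case $m>1$ follows, since (d) is imposed on each point
separately.
\end{proof}

Let $w\in W(E_3)$ and $\rho'=\rho w^{-1}$.  By \eqref{eq:class}, there is for each
$D$ a unit $u_D\in K_A$ with divisor $\fD_\rho(D)-\fD_{\rho'}(wD)$.

\begin{prop}\label{prop:hexagon}
There is an isomorphism $\phi:\cS_\rho\to\cS_{\rho'}$ that acts as $w$ on objects
and multiplies the leading coefficient of each morphism $D\to D'$ by $u_{D'}/u_D$.
\end{prop}

\begin{proof}
We claim that $\cS_\rho$ is presented by the arrows and the linear relations
among products of two arrows.  By Proposition \ref{prop:basis}, the modules of
degrees $e_i+e_j$, $\ell_i+\ell_j$ and $e_i+\ell_i$ have rank $1$, so such pairs of
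arrows can be interchanged up to a unit.  For $i\ne j$, the module of degree
$e_i+\ell_j$ has rank $2$, so by Lemma \ref{lem:arrows}(1) it has a basis of two
products with the arrow of type $e$ on the left.  These relations let us move
every $e$ to the left of every $\ell$ in a word, and then sort each group.  The
resulting $N(D)$ words span a free module of rank $N(D)$.  They are therefore a
basis, and there are no further relations.

If $D$ is a sum of two of the six classes, then $(D-C_2)\cdot C_2<0$, so
$N(D-C_2)=0$ and $[T^0]$ is injective in degree $D$.  The presentation thus
depends only on the line bundles $\sO(\fD(D')-\fD(D))$ and the multiplication of
their sections.  Multiplication by $u_{D'}/u_D$ identifies these data for $\rho$
and $\rho'$.
\end{proof}

\section{General blowups}

We return to arbitrary $m$ and arbitrary parameters over $\kappa$.  Say that
$w\in W(E_{m+1})$ is \emph{realized} at $\rho$ if there is an isomorphism
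$\cS_\rho\cong\cS_{\rho w^{-1}}$ acting as $w$ on objects, and if moreover
$V_\rho(D,D')$ is coflat exactly when $V_{\rho w^{-1}}(wD,wD')$ is.  Realizations
can be composed and inverted.  Every permutation of $e_1,\dots,e_m$ is realized at
every $\rho$, by the identity map on operators.

\begin{lem}\label{lem:extend}
If $m\ge2$ and $\rho|_{\Lambda_2}$ is nonresonant, then every $w\in W(E_3)$ is
realized at $\rho$.
\end{lem}

\begin{proof}
Each $V(D,D')$ is cut out of a coflat space for $m=2$ by the conditions (d) at
$x_3,\dots,x_m$.  It is enough to show that the map $\phi$ of Proposition
\ref{prop:hexagon} preserves these conditions.  Indeed, the same argument applies
to $\phi^{-1}$, and an isomorphism of $A$-modules preserves direct summands.

Fix $i\ge3$.  By genericity, the functions $u_D$ have no zeros or poles on
$x_i+\Z q$.  When $r_i\le1$, the condition at $x_i$ involves only the leading
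coefficient, so $\phi$ preserves it.  By Corollary \ref{cor:large}(2) and Lemma
\ref{lem:T}, $\phi$ therefore preserves the condition in degree $D+af$ for $a\gg0$.

Now let $\oD\in V(0,D)$, and choose $g\in V(D,D+af)$ that is nonzero at the points
$x_i-jq$, $0\le j<r_i$.  Write $\phi(g)=\sum b_lT^l$ and $\phi(\oD)=\sum c_kT^k$.
All these coefficients are regular on $x_i+\Z q$, and $b_0$ is nonzero at the
points just listed.  We know that the coefficient of $T^k$ in $\phi(g\oD)$,
\[
b_0(z)c_k(z)+\sum_{l\ge1}b_l(z)c_{k-l}(z+lq),
\]
vanishes at $x_i-jq$ for $k\le j<r_i$.  By induction on $k$, each term with
$l\ge1$ vanishes there, and hence so does $c_k$.
\end{proof}

After relabelling, the lemma applies with any two of $e_1,\dots,e_m$ in place of
$e_1,e_2$.

\begin{prop}\label{prop:reflect}
For any $\rho$ and any simple root $\alpha$, the reflection $\sigma_\alpha$ is
realized at $\rho$ after adjoining three general points.
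\end{prop}

\begin{proof}
We need only treat $\alpha=e_0-e_1$ and $\alpha=f-e_1-e_2$.  Let $e',e'',e'''$ be
the new exceptional classes, and recall that no class outside $\Lambda_m$ is sent
into $\Z q$.  We first find an element $v$, realized at $\rho$, for which
$\sigma_{v\alpha}$ is a permutation fixing $e_0$.

If $\alpha=e_0-e_1$, take $v=\sigma_{e_0-e'}$, so that $v\alpha=e'-e_1$.  It is
realized by Lemma \ref{lem:extend} for the pair $e',e''$.

If $\alpha=f-e_1-e_2$, take $v=\sigma_{f-e_1-e'''}\,\sigma_{f-e'-e''}$, so that
$v\alpha=e'''-e_2$.  The right factor is again realized using the pair $e',e''$.
For the left factor we use the pair $e_1,e'''$.  The classes to be tested against
$\rho$ are then the images under $\sigma_{f-e'-e''}$ of
\[
e_0-e_1,\quad e_0-e''',\quad e_1-e''',\quad f-e_1-e'''.
\]
The first image is $h-e_1-e'-e''$ and the others involve $e'''$, so none lies in
$\Lambda_m$.

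Since $\sigma_\alpha$ preserves $\Lambda_m$, the same argument realizes $v$ at
$\rho\sigma_\alpha$.  The permutation $\sigma_{v\alpha}$ is realized everywhere,
and the composition
\[
\cS_\rho\cong\cS_{\rho v^{-1}}\cong\cS_{\rho v^{-1}\sigma_{v\alpha}}
=\cS_{\rho\sigma_\alpha v^{-1}}\cong\cS_{\rho\sigma_\alpha}
\]
realizes $v^{-1}\sigma_{v\alpha}v=\sigma_\alpha$.
\end{proof}

Coflatness is unaffected by adjoining points, so it is invariant under
$W(E_{m+1})$.  We are left with the \emph{fundamental chamber}
\[
r_0\ge r_1\ge\dots\ge r_m\ge0,\qquad n\ge r_0+r_1+r_2,
\]
where $r_i=0$ for $i>m$.

\begin{lem}\label{lem:chamber}
Let $D$ be in the fundamental chamber, with $D\cdot C_m>0$ or $D=0$.  Then
$H^1(\cV(D))=0$ and $V(0,D)$ is coflat.  If $r_1>0$, then $[T^0]$ maps $\cS(0,D)$
onto $\Gamma(C_A,\sO(\fD(D)))$.
\end{lem}

\begin{proof}
Forget the points $x_i$ with $i\ge1$ and $r_i=0$.  If this leaves $m=0$, adjoin two
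general points and apply Proposition \ref{prop:basis}; the degrees in
\eqref{eq:split} are at least $r_0\ge0$.

Otherwise $D$ is reduced and $d\ge1$, and we induct on $d$.  We claim that
$H^1(\cV(D-C_m))=0$ and that $V(0,D-C_m)$ is coflat.  If $d=1$, the sheaf and the
space are zero.  If $d\ge2$, then $D-C_m$ is in the chamber unless $m=1$ and
$r_1=d$.  In that case Lemma \ref{lem:low}(3) lets us replace it by $D-C_1-f+e_1$,
which is in the chamber.  It remains to check the hypothesis on the intersection
with $C_m$.  For $m\le7$ it is automatic, as every class in the chamber satisfies
\[
3n-\sum_ir_i=(n-r_0-r_1-r_2)+(n-r_3-r_4-r_5)+(n-r_6-r_7)\ge n/3.
\]
For $m\ge8$ we have $(D-C_m)\cdot C_m=D\cdot C_m+m-8>0$.  The claim follows by
induction.

Since $\fD(D)$ has positive degree, \eqref{eq:exact} now gives $H^1(\cV(D))=0$ and
an exact sequence
\[
0\to\cS(0,D-C_m)\xrightarrow{\ T\ }\cS(0,D)\xrightarrow{[T^0]}
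\Gamma(C_A,\sO(\fD(D)))\to0.
\]
Both outer terms have bases that remain independent over $\kappa$, and therefore
so does the middle term.
\end{proof}

\begin{thm}[Rains]\label{thm:flat}
For all $m\ge0$ and all $D,D'\in\Lambda_m$, the sheaf $\cS(D,D')$ on the moduli
stack of parameters is a coflat subsheaf of the sheaf of elliptic difference
operators.  Thus the categories $\cS$ form a flat family, and each fiber is
faithfully represented by difference operators.
\end{thm}

\begin{proof}
By Corollary \ref{cor:same} and twisting, we must show that $V_\rho(0,D)$ is coflat
for all $A$, $\rho$ and $D$.  Permuting $e_0,\dots,e_m$ and using Lemma
\ref{lem:low}(3), we may assume that $r_0\ge\dots\ge r_m\ge0$, without changing $n$.
We may adjoin points if necessary, so that $m\ge2$.  If $n<0$, then $d<0$ and the
space is zero, so we can induct on $n$.

If $n<r_0+r_1+r_2$, then reflecting in $f-e_1-e_2$ lowers $n$.  Otherwise $D$ is in
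the fundamental chamber, and Lemma \ref{lem:chamber} applies unless $D\ne0$ and
$D\cdot C_m\le0$.  In that case $\sO(\fD(D))$ has nonpositive degree, and it is
nontrivial over $F$ by \eqref{eq:class}, so it has no sections.  Then
$V(0,D)=T\,V(0,D-C_m)$ by Lemma \ref{lem:T}, which again lowers $n$.
\end{proof}

\begin{rem}
The categories that \cite{R} attaches to blowups of even Hirzebruch surfaces are
by definition relabellings of these, and those for the even Hirzebruch surfaces
themselves and for $\P^2$ are full subcategories.  The theorem covers them as well.
\end{rem}

\begin{cor}\label{cor:weyl}
For any parameters over an algebraically closed field and any $w\in W(E_{m+1})$,
the fibers of $\cS$ at $\rho$ and $\rho w^{-1}$ are isomorphic, by an isomorphism
acting as $w$ on objects.
\end{cor}

\begin{proof}
We may assume that $w$ is a simple reflection.  The proof of Proposition
\ref{prop:reflect} uses only finitely many conditions $\rho(\beta)\notin\Z q$ with
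$\beta\notin\Lambda_m$.  They can be met by taking the three new points to be torsion
translates of $x_0$, since such triples are Zariski dense and a coset of $\Z q$
contains only finitely many torsion points.  Run that proof over the local ring of
$C_A^3$ at such a triple, restrict to the objects in $\Lambda_m$, and pass to the
fiber.
\end{proof}

\section{The commutative limit}

Let $X$ be the universal blowup of $\P^2$ described in the introduction, taken
over the locus $q=0$.

\begin{thm}\label{thm:comm}
Locally on the locus $q=0$, the restriction of $\cS(D,D')$ can be identified with
the direct image of $\sO_X(D'-D)$, in such a way that composition becomes
multiplication of sections and $[T^0]$ becomes restriction to $C$.
\end{thm}

\begin{proof}
At $q=0$ the operators commute, and twisting does not change the parameters.  We
let $D$ denote the degree of the morphisms in question.

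Suppose first that $m=0$.  Choose a generator $y$ in degree $e_0$ and a basis
$t_0,t_1$ in degree $f$.  By Lemma \ref{lem:low}, $[T^0]$ identifies the morphisms
of degree $h$ with the linear forms on $\P^2$, and $t_0y,t_1y$ with a basis of the
forms vanishing at $x_0$.  Complete them to a basis by an element $y'$.  By
Proposition \ref{prop:basis}, with two general points adjoined, the monomials of
degree $D$ in $y,t_0,t_1,y'$ span, and their number equals the rank.  We thus
obtain the polynomial ring in these four variables, which is the Cox ring of the
blowup of $\P^2$ at $x_0$.

For general $m$, both sides are submodules, with torsion-free quotient, of the
module for $m=0$ and degree $nh-r_0e_0$.  It therefore suffices to compare them at
the generic point of the locus $q=0$.  There Proposition \ref{prop:basis} applies
to $x_0$, any $x_i$, and one more general point.  It writes each morphism of degree
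$D$ as a combination of products in which at least $r_i$ factors vanish at $x_i$.
So the morphisms lie in $\Gamma(X,\sO_X(D))$.

It remains to show that $h^0(X,\sO_X(D))\le\dim V(0,D)$ for generic $X$, and we
follow the induction in Theorem \ref{thm:flat}.  Both numbers vanish for $d<0$, are
unchanged when a negative $r_i$ is replaced by $0$, and are invariant under
$W(E_{m+1})$, the first by the classical Cremona transformations.  We may thus
assume that $D$ is in the fundamental chamber, and by the case $m=0$ that $r_1>0$.
Restriction to $C$ gives
\[
h^0(X,\sO_X(D))\le h^0(X,\sO_X(D-C_m))+(D\cdot C_m)_+,
\]
whereas Lemma \ref{lem:chamber} and the proof of Theorem \ref{thm:flat} give
$\dim V(0,D)=\dim V(0,D-C_m)+(D\cdot C_m)_+$.
\end{proof}

\end{document}
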